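\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\jacobi}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Supersingular primes on $X_0(p)/w_p$ from a single CM field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
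We give a short proof of Jao's theorem on the infinitude of
supersingular primes for elliptic curves coming from rational points of
$X_0(p)/w_p$. The proof applies Hecke operators repeatedly to one CM
point, and compares a periodicity obtained from the pigeonhole
principle with an irrational translation along a geodesic. It uses
neither the equidistribution of primes nor Elkies's theorem for real
fields. It also removes Jao's hypothesis on the reduction at $p$, and
covers all fifteen primes $p$ for which the curve has genus $0$.
\end{abstract}

\maketitle

\section{Introduction}

Every elliptic curve over a number field is expected to have infinitely
many primes of supersingular reduction. This follows from the work of
Deuring~\cite{deuring} if the curve has complex multiplication, and was
proved by Elkies~\cite{e1,e2} if the field has a real embedding.
Jao~\cite{jao} found further examples over imaginary quadratic fields.
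They come from the modular curve $X_0^*(p) = X_0(p)/w_p$, whose
noncuspidal points classify unordered pairs of elliptic curves joined
by an isogeny of degree $p$. We give a simpler proof of Jao's theorem,
in the following stronger form.

\begin{theorem}\label{main}
Let $p$ be a prime for which $X_0^*(p)$ has genus $0$, so that
$p \leq 31$ or $p \in \{41,47,59,71\}$. If $\{E,E'\}$ is a pair of
elliptic curves over a number field corresponding to a rational point
of $X_0^*(p)$, then the set of supersingular primes of $E$ is infinite.
\end{theorem}

Theorem~1.1 of~\cite{jao} is the case in which
$p \in \{3,5,7,11,13,19\}$ and $E$ is not supersingular at $p$. The
case $p=2$ was recently settled by Nguyen~\cite{nguyen}.

These proofs, like ours, rest on an idea of Elkies. One evaluates at
the given point a polynomial whose roots have complex multiplication by
a field $F$. If the polynomial is a square modulo the primes ramified
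in $F$ and its value is negative, then quadratic reciprocity yields a
supersingular prime. The earlier proofs use class polynomials for a
varying field $F$, and most of their work lies in factoring these
polynomials at the ramified primes and locating their real roots. We
avoid both tasks by fixing $F$ and iterating a Hecke operator. Squares
then occur periodically, because there are only finitely many
supersingular curves in each characteristic, whereas the signs cannot
be periodic.

Section~\ref{hecke} constructs the polynomials and finds the squares
among them. Section~\ref{signs} computes their signs, and
Section~\ref{proof} deduces Theorem~\ref{main}.
Section~\ref{earlier} compares the argument with its predecessors.

\section{Hecke operator calculations}
\label{hecke}

Fix $p$ as in Theorem~\ref{main}. Let $R$ be the ring of $2\times 2$
integer matrices with lower left entry divisible by $p$, and put
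$\Gamma := \Gamma_0(p) \cup \smat{0}{-1}{p}{0}\Gamma_0(p)$, which is a
group modulo scalars. The elements of $\Gamma$ lie in $R$, normalize
$R$, and have determinant $1$ or $p$. Those of determinant $p$ have
trace divisible by $p$.

The curve $X_0^*(p)$ is the quotient $\Gamma\backslash\HH$ of the upper
half plane, together with one cusp. It has a classical Hauptmodul
$$
j_p \in q^{-1} + \Z[[q]], \qquad q := e^{2\pi i\tau},
$$
which maps $\Gamma\backslash\HH$ isomorphically onto $\C$ and takes
rational values at the noncuspidal rational points; see~\cite{cn} for
formulas. A $\Gamma$--invariant holomorphic function on $\HH$ with at
most a pole at $q=0$ is a polynomial in $j_p$. Successively subtracting
leading terms shows that, for an integer $m$, this polynomial lies in
$m\Z[X]$ if and only if the $q$--expansion lies in $m\Z((q))$. In
particular, there are nonconstant monic $A,B \in \Z[X]$ with
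\begin{equation}\label{AB}
(Y - j(\tau))(Y - j(p\tau)) = Y^2 - A(j_p(\tau))\,Y + B(j_p(\tau)).
\end{equation}

Let $F \subset \C$ be an imaginary quadratic field. The set
$F \cap \HH$ is stable under $\mathrm{GL}_2^+(\Q)$. We need the
following standard facts.
\begin{itemize}
\item For $z \in F\cap\HH$, the number $j(z)$ is an algebraic integer,
and its conjugates lie in $j(F\cap\HH)$
\cite[II.2.1 and II.6.1]{ataec}.
\item If the rational prime $r$ does not split in $F$, then such a
$j(z)$ is supersingular modulo every prime of $\conj{\Q}$ over $r$
(Deuring; see \cite[Ch.~13, Theorem~12]{lang}).
\item There are finitely many supersingular $j$--invariants in each
characteristic \cite[V.3.1]{aec}.
\end{itemize}

\begin{definition}
An \emph{$F$--polynomial} is a monic polynomial $f \in \Z[X]$, possibly
equal to $1$, whose roots all lie in $j_p(F\cap\HH)$. The condition on
the roots says that $f(j_p(\tau)) \neq 0$ whenever $\tau \notin F$.
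\end{definition}

\begin{lemma}\label{cm}
Let $z \in F\cap\HH$, and let $\rr$ be a prime of $\conj{\Q}$ over a
rational prime $r$ which does not split in $F$.
\begin{enumerate}
\item[(a)] The minimal polynomial of $j_p(z)$ over $\Q$ is an
$F$--polynomial.
\item[(b)] As $z$ varies, $j_p(z)$ takes finitely many values modulo
$\rr$.
\item[(c)] If $j_p(\tau)$ is an $r$--integral rational number congruent
to $j_p(z)$ modulo $\rr$, then $j(\tau)$ is supersingular modulo $\rr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $j_p(z)$ is a root of the monic polynomial
$A(X) - j(z) - j(pz)$, so it is an algebraic integer. As $j(z)$ and
$j(pz)$ are supersingular modulo $\rr$, there are finitely many
possibilities for this polynomial modulo $\rr$, which gives~(b). Any
conjugate $\sigma(j_p(z))$ equals $j_p(\tau)$ for some $\tau \in \HH$.
Applying $\sigma$ to~\eqref{AB} shows that $j(\tau)$ is $\sigma(j(z))$
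or $\sigma(j(pz))$, so $\tau \in F$. This gives~(a). In the situation
of~(c), reducing~\eqref{AB} shows that $j(\tau)$ is congruent to $j(z)$
or $j(pz)$ modulo $\rr$.
\end{proof}

We now recall the Hecke operator at an odd prime $\ell \neq p$, in
multiplicative form. If $\beta \in R$ has determinant $\ell$, its
kernel modulo $\ell$ is a line $L \subset \FF_\ell^2$. Each line occurs
exactly once among the matrices $\smat{\ell}{0}{0}{1}$ and
$\smat{1}{b}{0}{\ell}$, $0 \leq b < \ell$. If $\beta' \in R$ has the
same determinant and kernel as $\beta$, then $\beta'(\ell\beta^{-1})$
vanishes modulo $\ell$, so $\beta'\beta^{-1} \in \Gamma_0(p)$. Hence
$$
J_L(\tau) := j_p(\beta\tau)
$$
depends only on $L$. For $\gamma\in\Gamma$ the matrix
$\gamma\beta\gamma^{-1} \in R$ has kernel $\gamma L$, and therefore
\begin{equation}\label{equivariance}
J_{\gamma L}(\gamma\tau) = j_p(\gamma\beta\tau) = J_L(\tau).
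\end{equation}

\begin{lemma}\label{T}
For each monic $f \in \Z[X]$ there is a monic $T_\ell f \in \Z[X]$ with
\begin{equation}\label{Tdef}
(T_\ell f)(j_p(\tau)) = \prod_L f(J_L(\tau)).
\end{equation}
The operator $T_\ell$ preserves products, preserves congruences modulo
any prime, and takes $F$--polynomials to $F$--polynomials.
\end{lemma}

\begin{proof}
The product is $\Gamma$--invariant by~\eqref{equivariance}. If
$\Phi(q)$ is the expansion of $f(j_p)$, then that of the product is
$\Phi(q^\ell)\prod_{\zeta^\ell=1}\Phi(\zeta q^{1/\ell})$, whose leading
coefficient is $1$ because $\ell$ is odd. The product over $\zeta$ is
the determinant of multiplication by $\Phi(q^{1/\ell})$ on the free
$\Z((q))$--module $\Z((q^{1/\ell}))$. So it lies in $\Z((q))$, and its
reduction modulo a prime depends only on the reduction of $f$. This
proves that $T_\ell f$ exists and that $T_\ell$ preserves congruences.
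It clearly preserves products. Finally, if $f$ is an $F$--polynomial
and~\eqref{Tdef} vanishes at $\tau$, then some $\beta\tau$ lies in $F$,
and hence so does $\tau$.
\end{proof}

\begin{definition}\label{C}
For an $F$--polynomial $f$, define $F$--polynomials $C_{\ell,n}f$ by
$$
C_{\ell,0}f := 1, \qquad C_{\ell,1}f := T_\ell f, \qquad
C_{\ell,n+1}f := T_\ell(C_{\ell,n}f)\cdot C_{\ell,n-1}f.
$$
\end{definition}

This is the Chebyshev recursion, written multiplicatively and up to
squares. The key point is that, up to squares, it can be run backwards.

\begin{proposition}\label{squares}
There is an integer $k \geq 1$ such that, for every $F$--polynomial $f$
and every $n \geq 0$, the polynomial $C_{\ell,kn}f$ is a square modulo
each prime ramified in $F$.
\end{proposition}

\begin{proof}
Let $r$ be a ramified prime, and let $V$ be the set of classes of
$F$--polynomials in $\FF_r(X)^\times/(\FF_r(X)^\times)^2$. It is closed
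under multiplication and is finite by Lemma~\ref{cm}(b), so it is a
finite group. If $f$ and $g$ have the same class, then
$fg \equiv s^2 \pmod r$ for a monic $s\in\Z[X]$, and Lemma~\ref{T}
gives $T_\ell f\cdot T_\ell g \equiv (T_\ell s)^2 \pmod r$. Thus
$T_\ell$ acts on $V$. The map
$$
(v,w) \longmapsto (w,\; v\cdot T_\ell w)
$$
is a permutation of the finite set $V\times V$, and it sends the class
of $(C_{\ell,n-1}f, C_{\ell,n}f)$ to that of
$(C_{\ell,n}f, C_{\ell,n+1}f)$. Let $k$ be a common multiple of the
orders of these permutations, one for each $r$. Then $C_{\ell,kn}f$ has
the same class as $C_{\ell,0}f = 1$.
\end{proof}

\section{Signs of $C_{\ell,n}f$}
\label{signs}

Let $\tau_0 \in \HH$ be a point at which $j_p$ is real. We first place
$\tau_0$ on a geodesic along which $j_p$ stays real, and compute the
signs of our polynomials there. We then choose the field $F$ and the
initial polynomial $f$.

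\subsection{Translation along a geodesic}
\label{geodesic}

Since $j_p(-\conj{\tau}) = \conj{j_p(\tau)}$, there is a
$\gamma \in \Gamma$ with $\gamma(-\conj{\tau}_0) = \tau_0$. The matrix
$\rho := \gamma\diag(-1,1)$ lies in $R$, normalizes $R$, and has
determinant $-\delta$ with $\delta \in \{1,p\}$. It satisfies
\begin{equation}\label{reflection}
\rho\conj{\tau}_0 = \tau_0, \qquad
j_p(\rho\conj{\tau}) = \conj{j_p(\tau)} \quad (\tau \in \HH).
\end{equation}
Clearing the denominator in the first equation and taking imaginary
parts shows that $\rho$ has trace $0$. So $\rho = \smat{a}{b}{c}{-a}$
with $a^2+bc = \delta$, and $\rho^2 = \delta$. By~\eqref{reflection},
$j_p$ is real on the geodesic
$$
G := \{\tau \in \HH : \rho\conj{\tau} = \tau\}
   = \{\tau \in \HH : c|\tau|^2 - 2a\Re\tau = b\}.
$$

Choose $S \in \mathrm{SL}_2(\R)$ with
$S^{-1}\rho S = \diag(\sqrt\delta,-\sqrt\delta)$. Then $S$ maps the
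positive imaginary axis onto $G$. After multiplying $S$ on the right by
a diagonal matrix, we may assume $S(i) = \tau_0$. For $u \in \R$ and
$f \in \Z[X]$, write
$$
\tau_u := S(ie^u) \in G, \qquad f[u] := f(j_p(\tau_u)) \in \R.
$$
If $x,y$ are positive integers with $x^2 > \delta y^2$, then the
matrices $x \pm y\rho \in R$ have determinant $x^2-\delta y^2$ and are
diagonalized by $S$, so
\begin{equation}\label{translation}
(x \pm y\rho)\,\tau_u = \tau_{u\pm\theta}, \qquad \text{where }
\theta = \log\frac{x+y\sqrt\delta}{x-y\sqrt\delta}.
\end{equation}

\begin{definition}
An odd prime $\ell \neq p$ is \emph{admissible with step $\theta$} if
$\ell = x^2-\delta y^2$ for positive integers $x,y$, and $\theta$ is
given by~\eqref{translation}.
\end{definition}

\begin{proposition}\label{sign}
Let $\ell$ be admissible with step $\theta$, let $f$ be an
$F$--polynomial, and suppose $\tau_u \notin F$. Then for all $n \geq 0$
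the real numbers
$$
(C_{\ell,n}f)[u] \qquad\text{and}\qquad f[u+n\theta]\,f[u-n\theta]
$$
are nonzero and have the same sign.
\end{proposition}

\begin{proof}
By~\eqref{translation}, none of the points $\tau_{u+m\theta}$ with
$m\in\Z$ lies in $F$. So $g[u+m\theta] \neq 0$ for every
$F$--polynomial $g$, and the case $n=0$ follows.

For $n=1$, repeat the calculation~\eqref{equivariance} with $\rho$ in
place of $\gamma$. For $\tau \in G$ it gives
$$
J_{\rho L}(\tau) = J_{\rho L}(\rho\conj{\tau})
 = j_p(\rho\beta\conj{\tau}) = \conj{J_L(\tau)}.
$$
Since $\rho^2$ is scalar, the lines not fixed by $\rho$ fall into pairs
$\{L,\rho L\}$, each contributing a positive factor
$|f(J_L(\tau_u))|^2$ to~\eqref{Tdef}. Now $\ell \nmid 2xy$, so $\rho$
has the distinct eigenvalues $\pm x/y$ modulo $\ell$. It therefore
fixes exactly two lines, the kernels of $x \pm y\rho$.
By~\eqref{translation}, these contribute $f[u+\theta]\,f[u-\theta]$.

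For the inductive step, let $s_m$ be the sign of $f[u+m\theta]$. By the
case $n=1$, applied to $C_{\ell,n}f$, the sign of $(C_{\ell,n+1}f)[u]$
is that of
$$
(C_{\ell,n}f)[u+\theta]\cdot(C_{\ell,n}f)[u-\theta]\cdot
(C_{\ell,n-1}f)[u].
$$
By induction this sign is
$(s_{n+1}s_{1-n})(s_{n-1}s_{-n-1})(s_{n-1}s_{1-n}) = s_{n+1}s_{-n-1}$.
\end{proof}

\subsection{Choice of a CM point}

\begin{lemma}\label{choice}
Suppose $\tau_0$ is not quadratic over $\Q$, and let $\Sigma$ be a
finite set of primes containing $2$ and $p$. Then there exist an
imaginary quadratic field $F$ in which every prime of $\Sigma$ splits,
and an $F$--polynomial $f$, such that
$$
\varphi(u) := f[u]\,f[-u]
$$
is negative on some nonempty open interval.
\end{lemma}

\begin{proof}
Put $N := 4\prod_{r\in\Sigma}r$ and
$\omega := \sqrt{1-\delta N^2} \in \HH$. Since $1-\delta N^2$ is
congruent to $1$ modulo $8$ and modulo each $r \in \Sigma$, every prime
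of $\Sigma$ splits in $F := \Q(\omega)$. If $c = 0$, then $G$ contains
$-b/(2a) + \omega$. If $c \neq 0$, then $G$ has the equation
$|c\tau-a|^2 = \delta$, and contains one of the two points given by
$c\tau - a = (1\pm\omega)/N$. In either case some $\tau_v$ lies in $F$.
Let $f$ be the minimal polynomial of $j_p(\tau_v)$, which is an
$F$--polynomial by Lemma~\ref{cm}(a). It suffices to show that
$\varphi$ has a simple zero at $v$.

A nonscalar element of $\Gamma$ fixing $\tau_v$ would have a nonreal
eigenvalue in $F$. If its determinant were $1$, this would force
$F = \Q(i)$ or $\Q(\sqrt{-3})$, where $2$ does not split. If its
determinant were $p$, its characteristic polynomial would be Eisenstein
at $p$, and $p$ would ramify in $F$. So there is no such element, and
$j_p'(\tau_v) \neq 0$. As $f$ has simple roots, $f[u]$ has a simple
zero at $u=v$.

It remains to prove that $f[-v] \neq 0$. Otherwise $\tau_{-v}$ also
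lies in $F$. Expanding $\tau_u = S(ie^u)$ gives
$$
M_u := \frac{1}{\Im\tau_u}
\begin{pmatrix} |\tau_u|^2 & \Re\tau_u \\ \Re\tau_u & 1 \end{pmatrix}
= S \begin{pmatrix} e^u & 0 \\ 0 & e^{-u} \end{pmatrix} S^{t},
$$
so $M_v + M_{-v} = (e^v+e^{-v})M_0$. Both $|\omega|M_v$ and
$|\omega|M_{-v}$ have rational entries, so $M_0$ is proportional to a
rational matrix. Thus $\Re\tau_0$ and $|\tau_0|^2$ are rational, and
$\tau_0$ is quadratic, contrary to hypothesis.
\end{proof}

\section{Proof of the main theorem}
\label{proof}

\subsection{The reciprocity step}

Embed the field of definition of $E$ in $\C$, and choose
$\tau_0 \in \HH$ such that $j(\tau_0) = j(E)$ and $h := j_p(\tau_0)$ is
rational. If $\tau_0$ is quadratic, the theorem follows from Deuring's
result, because infinitely many primes do not split in $\Q(\tau_0)$. So
assume that $\tau_0$ is not quadratic, and suppose for a contradiction
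that $E$ has only finitely many supersingular primes.

Let $\Sigma$ consist of $2$, $p$, the primes dividing the denominator
of $h$, and the residue characteristics of the bad and the
supersingular primes of $E$. We use the notation of
\S\ref{geodesic}, and take $F$, $f$ and $\varphi$ from
Lemma~\ref{choice}. Write $F = \Q(\sqrt{-D})$ with $D$ squarefree.
Since $2$ splits in $F$, we have $D \equiv 7 \pmod 8$. By quadratic
reciprocity, the Jacobi symbol satisfies $\jacobi{-1}{D} = -1$, and
$\jacobi{r}{D} = 1$ for every prime $r$ that splits in $F$.

\begin{lemma}\label{reciprocity}
If an $F$--polynomial $g$ is a square modulo each prime dividing $D$,
then $g(h) > 0$.
\end{lemma}

\begin{proof}
We have $g(h) \neq 0$ because $\tau_0 \notin F$. Let $r$ be a prime
which does not split in $F$. Then $r \notin \Sigma$, so $h$ is
$r$--integral and $E$ has good ordinary reduction at every prime over
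$r$. By Lemma~\ref{cm}(c), $h$ is not congruent to a root of $g$ modulo
any prime over $r$. Hence $g(h)$ is a unit at $r$.

The numerator and denominator of $|g(h)|$ are therefore products of
split primes, so $\jacobi{g(h)}{D}$ is the sign of $g(h)$. This symbol
equals $1$, since $g(h)$ is a nonzero square modulo each prime dividing
$D$.
\end{proof}

Let $\ell$ be admissible with step $\theta$, and take $k$ from
Proposition~\ref{squares}. For any $F$--polynomial $g$,
Lemma~\ref{reciprocity} gives $(C_{\ell,kn}g)(h) > 0$.
Proposition~\ref{sign} with $u=0$ turns this into
\begin{equation}\label{key}
g[kn\theta]\;g[-kn\theta] > 0 \qquad
\text{for every $F$--polynomial $g$ and every $n \geq 0$.}
\end{equation}
In particular $\varphi(kn\theta) > 0$. For each of the two values of
$\delta$, we deduce from~\eqref{key} that $\varphi$ is positive on a
dense subset of $\R$. This contradicts Lemma~\ref{choice} and proves
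Theorem~\ref{main}.

\subsection{Proof of the theorem for $\delta = p$}

The table gives an admissible prime of the form $\ell = x^2 - p$ for
each $p$.
$$
\setlength{\arraycolsep}{4pt}
\begin{array}{c|*{15}{c}}
p    & 2 & 3  & 5  & 7  & 11 & 13 & 17 & 19 & 23 & 29 & 31 & 41 & 47 & 59 & 71\\ \hline
x    & 3 & 4  & 4  & 6  & 4  & 4  & 6  & 6  & 6  & 6  & 6  & 8  & 8  & 8  & 10\\
\ell & 7 & 13 & 11 & 29 & 5  & 3  & 19 & 17 & 13 & 7  & 5  & 23 & 17 & 5  & 29
\end{array}
$$
Take also a solution of Pell's equation $x_0^2 - py_0^2 = 1$ in
positive integers. Then $x_0 + y_0\rho \in \Gamma_0(p)$, so
by~\eqref{translation} the function $\varphi$ has period
$\lambda := 2\log(x_0+y_0\sqrt p)$. Every rational power of the unit
$e^\lambda$ is an algebraic integer. The number
$e^\theta = (x+\sqrt p)/(x-\sqrt p)$ is not, since its trace is
$2+4p/\ell$. Hence $\theta/\lambda$ is irrational, and the numbers
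$kn\theta + m\lambda$ with $n \geq 0$ and $m \in \Z$ are dense in $\R$.
By~\eqref{key}, $\varphi$ is positive at all of them. \qed

\subsection{Proof of the theorem for $\delta = 1$}

Here $j(E)$ is real, so one could quote~\cite{e2}, but a direct proof
is short. Every odd prime $\ell \neq p$ is admissible with step
$\log\ell$, as one sees by taking $x = (\ell+1)/2$ and
$y = (\ell-1)/2$. Fix two distinct such primes $\ell,\ell'$, with steps
$\theta,\theta'$.

The eigenvectors of $\rho$ are rational, so both ends of $G$ are cusps,
and $|j_p(\tau_u)| \to \infty$ as $|u|\to\infty$. Thus $\varphi(u)$ has
constant sign for large $u$, and this sign is positive because
$\varphi(kn\theta)>0$. Now apply~\eqref{key} to $g = C_{\ell',m}f$, and
use Proposition~\ref{sign} for $\ell'$ at $u = \pm kn\theta$. (The
points $\tau_{\pm kn\theta}$ are not in $F$, since $\tau_0$ is not.) We
obtain
$$
\varphi(kn\theta+m\theta')\,\varphi(kn\theta-m\theta') > 0
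\qquad (m,n \geq 0).
$$
So there is an $n_0$ such that $\varphi(kn\theta-m\theta') > 0$ for all
$n \geq n_0$ and $m \geq 0$. These numbers $kn\theta-m\theta'$ are
dense in $\R$, because $\log\ell/\log\ell'$ is irrational. \qed

\section{Relationship to earlier work}
\label{earlier}

\subsection{The proofs of Elkies and Jao}

Lemma~\ref{reciprocity} is Elkies's argument~\cite{e1}. The idea of
applying it to polynomials in $j_p$ is due to Jao~\cite{jao}, who also
uses a real arc governed by the units of $\Q(\sqrt p)$, and the action
of $T_2$ on the supersingular points in characteristics $11$ and $19$.

Jao works with class polynomials of discriminants $-p\ell$ and
$-4p\ell$ for a large prime $\ell$. He factors them modulo $\ell$ by
Deuring's lifting lemma, with a separate study of $j=1728$, and modulo
$p$ case by case, with Brandt matrices for $p=11$ and $19$.
Proposition~\ref{squares} replaces all of this. He locates their real
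roots by genus theory, separately for $p \equiv 1$ and
$p \equiv 3 \bmod 4$. In the second case he also needs the
equidistribution of primes with respect to a Hecke character, and the
theorem of~\cite{e2}. Here these tools are replaced by
Section~\ref{signs} and the density of an irrational rotation. The
hypothesis at $p$ arises in~\cite{jao} because $p$ ramifies in the
auxiliary field, and it disappears here because $p$ splits in $F$. For
$p=2$, Nguyen~\cite{nguyen} keeps the level ramified, and handles it by
the deformation theory of CM points.

\subsection{Other uses of Hecke orbits}

Multiplicative Hecke operators are well known; see for instance
Guerzhoy~\cite{guerzhoy}. The proof of Lemma~\ref{T} is the classical
construction of the modular equation. Charles~\cite{charles} and
Wang~\cite{wang} use Hecke orbits to find infinitely many primes at
which a curve acquires complex multiplication by a fixed field, but
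those primes need not be supersingular.

The closest recent work is that of Chen~\cite{chen} on Shimura curves
over totally real fields, which uses a function with divisor supported
on the Hecke orbit of the given point. Two ideas of Section~\ref{signs}
have earlier counterparts there. The real points of such an orbit are
shown to form a line in the Bruhat--Tits tree, which is the geometry
behind Proposition~\ref{sign}. A change of sign is obtained from an
involution that fails to preserve a set of real zeros and poles, much
as in Lemma~\ref{choice}. However, that proof still varies the CM
field, pairs CM liftings at the ramified prime, and uses
equidistribution for Hecke characters. We have not found the
periodicity argument of Proposition~\ref{squares} used for this purpose
elsewhere.

\section{Further directions}

The degree of $C_{\ell,n}f$ grows exponentially with $n$, so the class
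polynomials of~\cite{jao} remain the better tool for computing
supersingular primes. On the other hand, our proof needs to know
nothing about the supersingular points except that there are finitely
many. This suggests trying it on curves $X_0^*(p)$ of positive genus,
with $F$--polynomials replaced by rational functions whose divisors are
supported on CM points and the cusp. We have not carried this out.

\end{document}
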